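\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.2cm,2.2cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\J}{\mathrm{J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Last Car Decomposition of Random Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an error $o(k)$, the length of the shortest tree joining $k$ given vertices of the complete graph $K_n$ with independent exponential edge lengths of mean $n$, for all $k\to\infty$ with $k=o(n)$. The leading term is due to Bollob\'as, Gamarnik, Riordan and Sudakov. The next two terms come from the volume of a family of continuous parking trees, which we compute by adapting Contat's last car decomposition \cite{Contat}.
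\end{abstract}

\section{Introduction}

The Steiner problem asks for the shortest network connecting prescribed vertices of a graph. It contains the shortest path and the minimal spanning tree as extreme cases, but it is NP-hard and its random version is much less understood. We show here that a random Steiner tree with few terminals can be treated as a fully parked tree, and we deduce its length from a decomposition that was designed to enumerate planar maps.

\paragraph{Steiner trees in the mean-field model.}
Give the edges of $K_n$ independent exponential lengths $(w_e)$ of mean $n$. Fix $k$ vertices, called \emph{terminals}, and let $W_{n,k}$ be the minimal length of a subtree containing all of them. We write
$$L=\log(n/k).$$
The case $k=2$ was solved by Janson \cite{Janson}, and Frieze \cite{Frieze} proved that $W_{n,n}/n\to\zeta(3)$. In between, Bollob\'as, Gamarnik, Riordan and Sudakov \cite{BGRS} showed that $W_{n,k}=(1+o(1))(k-1)L$ with high probability when $k=o(n)$, and raised the question of the regime $k\sim\alpha n$. Later work has dealt with trees of bounded depth \cite{AFW}, worst-case terminals \cite{DG} and the non-rigorous cavity method \cite{BBBCRZ}. To our knowledge the estimate of \cite{BGRS}, which leaves an unbounded uncertainty on the cost of each terminal, has not been improved for $k\to\infty$. Our main result removes this uncertainty.

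Let $\J_0,\J_1$ be the Bessel functions, $\omega_*=2.4048\ldots$ the first positive zero of $\J_0$, and $\gamma$ Euler's constant. Put
$$z_*=\omega_*\J_1(\omega_*)=1.2484\ldots\qquad\mbox{and}\qquad \kappa=1+\gamma+\log z_*=1.799\ldots$$

\begin{theorem}\label{thm:main}
If $k\to\infty$ and $k/n\to0$, then
$$\frac{W_{n,k}-(k-1)L+(2k-4)\log L}{k}\longrightarrow\kappa\qquad\mbox{in probability.}$$
\end{theorem}

Since the sequence $k=k(n)$ is arbitrary, a diagonal extraction gives the behaviour of the linear regime at its sparse end: for every $\varepsilon>0$,
\begin{equation}\label{eq:linear}
\lim_{\alpha\to0}\ \limsup_{n\to\infty}\ \P\left(\left|\frac{W_{n,\lfloor\alpha n\rfloor}}{\alpha n}-\log\frac1\alpha+2\log\log\frac1\alpha-\kappa\right|>\varepsilon\right)=0.
\end{equation}
We do not prove that $W_{n,\lfloor \alpha n\rfloor}/n$ converges for a fixed $\alpha$.

\paragraph{Parking on a Steiner tree.}
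Let us explain informally where parking comes from. Up to powers of $L$, the expected number of trees of length $s$ joining some $i$ terminals is $k\,e^{s-(i-1)L}$. Almost all small subtrees of the optimal tree must therefore have length at least $(i-1)L$, to first order, while the whole tree has length about $(k-1)L$. Take $L$ as the unit of length, put a unit mass of cars on each terminal, and let these cars drive towards a root, each unit of length absorbing a unit of mass. The two constraints then say that the flux of cars stays between $0$ and $1$. We call such trees \emph{tight}. They are a continuous version of the fully parked trees of Lackner and Panholzer \cite{LP}, with a bound on the flux.

Splitting a parked tree at its root requires the flux as a catalytic variable. The last car decomposition, introduced in \cite{LP} and turned into a tool for labeled trees and maps by Contat \cite{Contat}, avoids it. One car is singled out. Its presence shifts the flux along one branch and nowhere else, and the tree is cut at the places where this shift meets a constraint. Comparing with the total number of cars gives a closed differential equation. In our setting the last car is infinitesimal and the branch can meet two barriers.

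\paragraph{Tight trees.}
Let $V_j$ be the total volume of the tight trees with $j$ labeled leaves (see Section~\ref{sec:last} for the definition), and set
$$A(z)=\sum_{j\geq2}V_j\frac{z^{j-1}}{(j-1)!}=z+\frac{z^2}4+\frac{5z^3}{48}+\frac{61z^4}{1152}+\cdots,\qquad B(z)=\sum_{j\geq2}(j-1)V_j\frac{z^j}{j!}.$$

\begin{theorem}\label{thm:vol}
With $A^\bullet=zA'$, these series satisfy
\begin{equation}\label{eq:last}
2(A^\bullet-A)=BA'\qquad\mbox{and}\qquad B'=A^\bullet.
\end{equation}
Consequently $A$ is the compositional inverse of $a\mapsto\sqrt{2a}\,\J_1(\sqrt{2a})$, and $V_j=j!\,z_*^{-j}e^{o(j)}$.
\end{theorem}

The series itself is not new. By a formula of Kaufmann, Manin and Zagier \cite{KMZ}, the numbers $2^{j-2}(j-2)!\,V_j=1,1,5,61,\ldots$ are Zograf's normalized Weil--Petersson volumes of the moduli spaces of spheres with $j+1$ punctures \cite{Zograf}. Budd and Curien \cite{BC} have also expressed these volumes through polytopes indexed by binary trees. We do not use these results.

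\paragraph{From volumes to lengths.}
In the constant $\kappa$, the term $1+\log z_*$ comes from Theorem~\ref{thm:vol} and Stirling's formula, and $\gamma$ is the mean delay of first passage percolation started from a terminal. We isolate this delay in Section~\ref{sec:balls}. The lower bound (Section~\ref{sec:lower}) is a first moment computation restricted to nearly tight trees, in the spirit of the barrier arguments used for light paths and cycles in \cite{Ding,MW}. For the upper bound (Section~\ref{sec:upper}) we cover almost all terminals by small tight trees, using the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Throughout, ``whp'' means with probability tending to one.

\section{``Last car'' decomposition of tight trees}\label{sec:last}

\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Tight trees.}
A \emph{binary tree} on $j\geq2$ labels is an unrooted, non-plane tree whose leaves are these labels and whose other vertices have degree $3$. We give lengths $\xi_e\geq0$ to its $2j-3$ edges. A point of an edge splits the tree into two sides, and the \emph{flux} coming from a side is its number of leaves minus its length. The tree is \emph{tight} when
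\begin{itemize}
\item its total length is $j-1$,
\item all fluxes are non-negative.
\end{itemize}
For a given binary tree these conditions define a polytope of dimension $2j-4$, which we measure by forgetting any one coordinate. The sum of these volumes over the binary trees on $\{1,\ldots,j\}$ is $V_j$. In particular $V_2=1$.}}

\medskip
When the total length is $j-1$, the two fluxes at a point add up to $1$. So, once a root is chosen, tightness means that the fluxes towards the root lie in $[0,1]$. Notice also that in a tight tree
\begin{equation}\label{eq:hull}
\mbox{any $i\geq2$ leaves span a subtree of length at least $i-1$.}
\end{equation}
Indeed, each branch hanging from this subtree sends it a non-negative flux, so these branches have total length at most $j-i$.

\subsection{Adding a last car}

Fix a binary tree $\mathbf t$ with $j\geq3$ leaves and root it at the leaf $j$, which we draw at the bottom. We use as coordinates the lengths of the $2j-4$ edges other than the root edge. Let $n_e$ and $n_v$ be the numbers of leaves above an edge $e$ and above an inner vertex $v$. The flux at the bottom of $e$ and the flux leaving $v$ are
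$$y_e=n_e-\xi_e-\sum_{f\ \mathrm{above}\ e}\xi_f\qquad\mbox{and}\qquad x_v=n_v-\sum_{f\ \mathrm{above}\ v}\xi_f .$$
The polytope of $\mathbf t$ is given by $\xi_e\geq0$, $y_e\geq0$ and $x_v\leq1$. It has an interior point (take all $y_e=1/3$), and these inequalities have distinct normal vectors. Its volume $V(\mathbf t)$ is therefore differentiable with respect to their constant terms, and each partial derivative is the volume of the corresponding face.

We now let the masses on the non-root leaves and the upper bound on the flux vary around their common value $1$. Add a last car of small mass on a leaf. All the fluxes on the branch from this leaf to the root increase by this mass, and the others do not move. The polytope gains a thin slab along each face $\{y_e=0\}$ with $e$ on the branch, and loses one along each face $\{x_v=1\}$ with $v$ on the branch. Raising the upper bound adds a slab along every face $\{x_v=1\}$. The volume is homogeneous of degree $2j-4$ in these parameters, so summing over the position of the last car in Euler's identity gives
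\begin{equation}\label{eq:euler}
(2j-4)V(\mathbf t)=\sum_e n_e\,\mathrm{Vol}\{y_e=0\}-\sum_v(n_v-1)\,\mathrm{Vol}\{x_v=1\}.
\end{equation}
Multiply by $z^{j-1}/(j-1)!$ and sum over $\mathbf t$ and $j$. The left-hand side gives $2(A^\bullet-A)$. On the right, we cut the tree at the place where the constraint is met.
\begin{itemize}
\item If $y_e=0$, cut at the bottom of $e$. The upper part, rooted at the cut, is an arbitrary tight tree, and the factor $n_e$ turns its series into $A^\bullet$. The lower part is an arbitrary tight tree with a marked point on one of its edges. Integrating over this point multiplies by the total length, which equals the number of non-root leaves and gives $A^\bullet$ again. These faces contribute $(A^\bullet)^2$.
\item If $x_v=1$, cut at $v$. The upper part has $i=n_v$ leaves and length $i-1$. It is an arbitrary tight tree with a marked point, so with the factor $n_v-1$ its series is $\sum_i(i-1)^2V_iz^i/i!=zB'-B$. In the lower part, $v$ acts as an additional leaf, which gives $A'$. These faces contribute $-(zB'-B)A'$.
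\end{itemize}
The relation $B'=A^\bullet$ is clear from the definitions. Hence $zB'A'=(A^\bullet)^2$, and \eqref{eq:last} follows.

\subsection{Solving the equation}

Let $Z(a)=a+\cdots$ be the inverse of $A$. In the variable $a$, Equation \eqref{eq:last} reads $B=2(Z-aZ')$ and $\dd B/\dd a=Z$. Thus $2aZ''+Z=0$, and
$$Z(a)=\sum_{i\geq0}\frac{(-1/2)^i\,a^{i+1}}{i!\,(i+1)!}=\sqrt{2a}\,\J_1(\sqrt{2a}),\qquad Z'(a)=\J_0(\sqrt{2a}).$$
So $A$ continues analytically along $[0,z_*)$ and $A'$ blows up at $z_*$. By Pringsheim's theorem its radius of convergence is $z_*$. In terms of $u_j=V_j/(j-1)!$, Equation \eqref{eq:last} is the recursion
$$2(j-2)\,u_j=\sum_{i=2}^{j-1}\frac{(i-1)(j-i)}{i}\,u_i\,u_{j-i+1}.$$
Keeping one term gives $u_{i+i'-1}\geq u_iu_{i'}/8$ for $2\leq i\leq i'$. By Fekete's lemma $u_j^{1/j}$ converges, and its limit must be $1/z_*$. This proves Theorem~\ref{thm:vol}.

\section{Balls, paths and distances}\label{sec:balls}

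\subsection{Growing a ball around each terminal}\label{sec:grow}

Fix an integer $r\geq2$ with $kr\leq n/2$ and a time $t\in(0,\infty]$. We treat the terminals one after the other. From the terminal $v$ we run Dijkstra's algorithm among the \emph{available} vertices, that is, the non-terminals that belong to no earlier ball. We stop when the ball of $v$ has $r$ vertices or when time $t$ is reached, and we call $\tau_v$ the stopping time. When the ball has $i$ vertices and $N'$ vertices are available, the waiting time is exponential with rate $iN'/n$, where $n-kr\leq N'\leq n$.

Vertices that end up in no ball are called \emph{ordinary}. If $u$ joined the ball of $v$ at time $d_u$, put $g_u=\tau_v-d_u$. If $u$ is ordinary, put $g_u=0$. The \emph{reduced length} of an edge $uu'$ that does not lie inside a ball is
$$\widetilde w_{uu'}=w_{uu'}-g_u-g_{u'}.$$
Such an edge is examined by at most one ball, say that of $u$, and this only reveals that $w_{uu'}>g_u$. By the memoryless property, conditionally on the exploration the reduced lengths are independent, and
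\begin{itemize}
\item an edge with an ordinary endpoint has an exponential reduced length of mean $n$,
\item for an edge between two balls, it is such an exponential minus a constant in $[0,2t]$.
\end{itemize}

\subsection{Paths}

Suppose that edge lengths are independent with density at most $1/n$ and that there are at most $n$ possible intermediate vertices. The expected number of paths between two given endpoints with length in $\dd s$ is then at most
\begin{equation}\label{eq:path}
\sum_{i\geq1}n^{i-1}\,n^{-i}\frac{s^{i-1}}{(i-1)!}\,\dd s=\frac{e^s}n\,\dd s .
\end{equation}
An endpoint that is a contracted ball multiplies this bound by at most $r$.

\subsection{Distance to a set}

Let $R$ be a fixed set of $\rho\leq n/2$ vertices and let $v\notin R$. The distance $d(v,R)$ for the lengths $(w_e)$ satisfies, for an absolute constant $C$,
\begin{equation}\label{eq:dist}
\E\, e^{d(v,R)/3}\leq C\,(n/\rho)^{1/3}.
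\end{equation}
To see this, run Dijkstra's algorithm from $R$. With $i$ vertices reached, the waiting time is exponential with mean $\frac1i+\frac1{n-i}\leq2$, and the squares of these means have a bounded sum. The number $I$ of vertices reached before $v$ is uniform on $\{\rho,\ldots,n-1\}$ and independent of the waiting times. The left-hand side of \eqref{eq:dist} is thus at most a constant times $\E\big[(\frac n\rho\cdot\frac n{n-I})^{1/3}\big]$, and \eqref{eq:dist} follows.

\section{The lower bound}\label{sec:lower}

Fix $\varepsilon>0$. The parameters $r,t,z,b,\theta,M$ of this section are chosen in this order. They depend on $\varepsilon$ but not on $n$.

\subsection{Removing the balls}

Let $E_1,E_2,\ldots$ be independent standard exponentials. Choose $r$ and $t<\infty$ so that the mean of $\min(t,\sum_{i<r}E_i/i)$ is at least $\log r+\gamma-\varepsilon$. The $\tau_v$ dominate independent copies of this variable.

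For every $s<\tau_v$, a Steiner tree $T$ has an edge leaving the ball of $v$ as it was at time $s$. An edge $e=uu'$ plays this role for a total time $g_u+g_{u'}$ if it does not lie inside a ball, and $|d_u-d_{u'}|\leq w_e$ if it does. Therefore
$$\sum_{e\in T}w_e\geq\sum_v\tau_v+\sum_{e\in T\ \text{not inside a ball}}\widetilde w_e .$$
(This is the classical moat bound, see \cite{GW}.) The negative parts of all the reduced lengths have total mean at most $(kr)^2(2t)^2/n=o(k)$. Let $\widetilde G$ be the multigraph in which each ball is contracted onto its terminal and the lengths are the positive parts $\widetilde w_e^{\,+}$. Let $\widetilde W$ be the length of its minimal Steiner tree. We have shown that whp
\begin{equation}\label{eq:moat}
W_{n,k}\geq k(\log r+\gamma-2\varepsilon)+\widetilde W .
\end{equation}
In the rest of this section we condition on the exploration.

Consider a tree of $\widetilde G$ that contains all terminals and whose leaves are terminals. We erase its ordinary vertices of degree $2$, and we insert edges of length zero so as to obtain a binary tree on the terminals, called its \emph{skeleton}. A terminal of degree $i$ requires $i-1$ inserted edges. A tree with $i'$ ordinary vertices of degree at least $3$ is made of $k+i'-1$ paths, and these vertices can be chosen in at most $n^{i'}$ ways. A terminal of degree $i$ brings a factor $r\cdot r^{i-1}$, and an edge between two balls has length zero with probability at most $2t/n$. By \eqref{eq:path}, the expected number of trees with a given skeleton and with lengths $(s_e)$ is thus bounded by the measure
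\begin{equation}\label{eq:first}
r^k\,n^{1-k}\prod_e e^{s_e}\big(\dd s_e+a\,\delta_0(\dd s_e)\big),\qquad\mbox{where } a=r+2t.
\end{equation}

\subsection{Parking on the skeleton}

Put $z=z_*e^{-\varepsilon}$ and choose $b\in(1,2]$ with $z<z_*/b^2$. Take a binary tree rooted at a leaf, with lengths $\xi_e$ on its non-root edges. Declare some of these edges \emph{cut}, including all those of length zero. We park cars on this \emph{decorated tree} with the following local rules.
\begin{itemize}
\item The flux leaving a non-root leaf is $1$. The flux leaving an inner vertex is the sum of the two fluxes that reach it.
\item An uncut edge that receives a flux $x$ passes on $(x-\xi_e)^+$. Its \emph{waste} is $o_e=(\xi_e-x)^+$.
\item A cut edge passes on $0$. Its waste is $o_e=\xi_e$.
\end{itemize}
The decorated tree is \emph{admissible} if no flux exceeds $b$. We give weight $e^{-\theta o_e}\dd\xi_e$ to an uncut edge and weight $e^{-\theta o_e}\dd\xi_e+\theta^{-1}\delta_0(\dd\xi_e)$ to a cut edge. Let $K_j$ be the total weight of the admissible trees with $j$ labeled non-root leaves.

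\begin{lemma}\label{lem:robust}
If $\theta$ is large enough, then $\sum_{j\geq1}K_jz^j/j!<\infty$.
\end{lemma}

\begin{proof}
Let $\omega=\omega_*/b$ and $f(x)=\omega\J_1(\omega x)/x$. This function is positive on $[0,b]$, with $f(0)=\omega^2/2$ and $f(b)=z_*/b^2>z$. Its Laplace transform is $\sqrt{p^2+\omega^2}-p$, from which $f*f=-2f'$. (This is the stationary form of the equation of Derrida and Retaux \cite{DR}.)

Let $\nu_i$ be the image, by the flux entering the root edge, of the weights $z^j/j!$ times those above, restricted to admissible trees of height at most $i$. Then $\nu_0=0$ and
$$\nu_{i+1}=z\,\delta_1+\tfrac12(\mu_i*\mu_i)\big|_{[0,b]},\qquad\mbox{where}\qquad\mu_i(\dd y)=\nu_i([y,b])\,\dd y+\tfrac3\theta\,\nu_i([0,b])\,\delta_0(\dd y).$$
Suppose that $\nu_i([y,b])\leq f(y)$ for all $y\in[0,b]$. Then
$$\nu_{i+1}([y,b])\leq z+\frac12\int_y^bf*f+O(1/\theta)=f(y)+z-f(b)+O(1/\theta),$$
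where the error depends only on $f$. For large $\theta$ this is at most $f(y)$. By induction the series is at most $f(0)$.
\end{proof}

We fix such a $\theta$ and an integer $M\geq\max(2,8\theta/\varepsilon)$.

\begin{lemma}\label{lem:park}
Whp the following holds for every tree of $\widetilde G$ as above with length at most $kL$. Root its skeleton at the terminal $k$, put $\xi_e=s_e/L$, and let $N_0$ be the number of non-root edges of length zero. Then one can choose the cut edges so that the skeleton is admissible and
$$\sum_eo_e\leq8k/M+10N_0+3 .$$
\end{lemma}

\begin{proof}
Call a subtree of $\widetilde G$ \emph{bad} if, for some $2\leq j\leq M$, it has $j$ leaves which are terminals, it has at least one inner vertex, its inner vertices are ordinary with degree at most $3$, and its length is less than $(j-b)L$. By \eqref{eq:path}, the expected number of bad subtrees is
$$O\Big(\sum_{j\leq M}k^jn^{1-j}e^{(j-b)L}L^{2j}\Big)=O\big(k\,e^{-(b-1)L}L^{2M}\big)=o(k).$$
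So whp there are at most $k/M^2$ of them. On this event we cut the following non-root edges:
\begin{itemize}
\item the edges of length zero, their neighbours, and the two neighbours of the root edge;
\item the edges incident to the non-root terminals that belong to a bad subtree;
\item then, going down from the leaves, each edge that is joined to more than $M/2$ leaves above it by uncut edges.
\end{itemize}
There are at most $(5N_0+2)+k/M+2k/M\leq4k/M+5N_0$ cuts when $k\geq2M$.

A positive flux leaving an inner vertex equals $j-s/L$, where $s$ is the length of a subtree of uncut edges that joins this vertex to $j$ terminals. By the third rule, $j\leq M$. By the first rule, these terminals are leaves of the tree in $\widetilde G$, and the other vertices of the subtree are ordinary with degree at most $3$. If the flux exceeded $b$, then $j\geq2$ and these terminals would span a bad subtree, contrary to the second rule. So the skeleton is admissible.

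Finally, let $x_e$ and $y_e$ be the fluxes that enter and leave $e$. The sum of $\xi_e-x_e+y_e$ over the non-root edges telescopes to $\sum_e\xi_e-(k-1)$ plus the flux entering the root edge, so it is at most $3$. Its terms equal $o_e$ for uncut edges and are at least $o_e-2$ for cut edges. This gives the bound.
\end{proof}

\subsection{Counting the light trees}

Set
$$w_1=(k-1)L-(2k-4)\log L+k(1+\log z-\log r-2\varepsilon),$$
which is at most $kL$ for large $n$. We bound the expected number of trees of length at most $w_1$ whose skeleton satisfies the conclusion of Lemma~\ref{lem:park}.

In \eqref{eq:first}, integrating over the root edge replaces the exponential factors by at most $(a+1)e^{w_1}$. Rescaling the other $2k-4$ lengths gives a factor $L^{2k-4}$ and turns each atom into $(a/L)\delta_0$. We sum over the sets of cut edges and we bound the indicator of the condition on the waste by $\exp\big(\theta(8k/M+10N_0+3-\sum_eo_e)\big)$. For large $n$ we have $e^{10\theta}a/L\leq1/\theta$, so the expectation is at most
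$$(a+1)\,r^kn^{1-k}e^{w_1}L^{2k-4}\,e^{\theta(8k/M+3)}K_{k-1}.$$
By Lemma~\ref{lem:robust}, $K_{k-1}=O\big((k-1)!\,z^{-k}\big)$. By Stirling's formula, $n^{1-k}(k-1)!=e^{-(k-1)L-k+o(k)}$. The expectation is thus at most $e^{-\varepsilon k+o(k)}$, and $\widetilde W>w_1$ whp. Together with \eqref{eq:moat}, this shows that whp
$$W_{n,k}\geq(k-1)L-(2k-4)\log L+(\kappa-5\varepsilon)k .$$

\section{The upper bound}\label{sec:upper}

Fix $\varepsilon>0$. We now grow the balls with $t=\infty$ and $r=\lceil e^{\sqrt L}\rceil$. The $\tau_v$ are then independent with bounded variance. Since $(kr/n)\log r\to0$, their means are $\log r+\gamma+o(1)$, uniformly in $v$.

Contract the balls, and forget the edges between two balls. Two ordinary vertices are joined by an exponential length of rate $1/n$. A terminal $v$ and an ordinary vertex are joined by a shortest reduced length $s$, which is exponential with rate $r/n$ and corresponds to a path of length $\tau_v+s$ in $K_n$. We complete each of these variables into a Poisson process of parallel edges with the same rate, and we call $\Pi$ the resulting Poisson process of edges. The added edges are longer than the true ones, so we may use them in an upper bound. Expected numbers of subgraphs of $\Pi$ are computed with the multivariate Mecke formula \cite[Chapter 4]{LaPe}.

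\subsection{Blocks}

We group the terminals by $h$, where
$$h=k\quad\mbox{if }k\leq(\log L)^4,\qquad\mbox{and}\qquad h=\lfloor(\log L)^2\rfloor\quad\mbox{otherwise.}$$
In both cases $h\to\infty$ and $L^{O(h)}=r^{o(1)}$. Let $m=\lfloor k/h\rfloor$. The $k-mh$ remaining terminals are set aside until Section~\ref{sec:join}. As $(mh/k)^h=e^{o(h)}$, this does not affect the estimates below, and until then we write $k=mh$. Put $\delta=L^{-1/4}$ and
$$w_0=(h-1)L-(2h-4)\log L+h(1+\log z_*-\log r+2\varepsilon).$$

\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Blocks.}
A \emph{block} is a tree with at most $L^2$ edges, whose leaves are $h$ terminals and whose other vertices are ordinary with degree $2$ or $3$, such that
\begin{itemize}
\item its total length $w$ lies in $[w_0-1,w_0]$,
\item the edges of its skeleton have lengths $\ell(\xi_e+\delta)$, where $(\xi_e)$ is tight and $\ell=\frac{w}{h-1+(2h-3)\delta}$.
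\end{itemize}
A \emph{tiling} is a set of $m$ vertex-disjoint blocks, which therefore cover the terminals.}}

\medskip
Notice that $\ell\sim L$. The shift by $\delta$ makes the blocks strictly balanced, a property that plays the same role for factors in random graphs \cite{Riordan}:
\begin{equation}\label{eq:strict}
\mbox{in a block, any $j$ terminals with $2\leq j<h$ span a length at least $(j-1)L$.}
\end{equation}
Indeed, they span at least $2j-2$ edges of the skeleton. By \eqref{eq:hull} their length is at least $(j-1)\ell(1+2\delta)$, and $\ell(1+2\delta)=\frac{w+\ell\delta}{h-1}$. This exceeds $L$ for large $n$, because $\frac w{h-1}=L-O(\sqrt L)$ whereas $\ell\delta/h\gg\sqrt L$.

Let $\lambda$ be the expected number of blocks of $\Pi$ on $h$ given terminals. Here the count \eqref{eq:path} is exact up to a global factor $1-o(1)$. The reasons are that there are $n(1-kr/n)$ ordinary vertices with $L^2kr/n\to0$, and that the number of vertices of degree $2$ is weighted as a Poisson variable of mean $w\ll L^2$. For a given $w$, the allowed skeletons have volume $\ell^{2h-4}V_h$. Hence
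$$\lambda=r^hn^{1-h}e^{w_0}L^{2h-4}V_h\,e^{o(h)}.$$
By Theorem~\ref{thm:vol} and the choice of $w_0$, for large $n$ we have
\begin{equation}\label{eq:lambda}
\lambda\geq r^hn^{1-h}e^{w_0}\qquad\mbox{and}\qquad\frac{\lambda\,k^{h-1}}{(h-1)!}\geq e^{(1+\varepsilon)h}.
\end{equation}

\subsection{Overlaps}

Fix a tiling $S$, seen as a deterministic set of edges. A block \emph{touches} $S$ if it shares an edge with it. For a set $U$ of $h$ terminals, let $\lambda_S(U)$ be the expected number of blocks of $\Pi\cup S$ on $U$ that touch $S$.

\begin{lemma}\label{lem:overlap}
For large $n$ and every tiling $S$,
$$\sigma:=h!\,\Big(\frac ek\Big)^h\sum_U\frac{\lambda_S(U)}\lambda\leq2e^{-\varepsilon h}.$$
\end{lemma}

\begin{proof}
The $m$ blocks of $S$ themselves contribute $h!(e/k)^hm/\lambda$, which is at most $e^{-\varepsilon h}$ by \eqref{eq:lambda}. Consider any other block on $U$ that touches $S$. The shared edges form a forest with components $C_1,\ldots,C_c$, where $1\leq c\leq L^2$. Each $C_i$ is a subtree of a block of $S$. Let $|C_i|$ be its length and $j_i$ its number of terminals. We have $j_i<h$, since otherwise the two blocks would coincide.

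Given this forest, let $i_0=h-\sum_ij_i$, and let $i_1$ be the number of vertices of degree $3$ of the new block that lie outside the forest. The rest of the new block consists of $c+i_0+i_1-1\leq c+2h$ paths of $\Pi$, of total length at most $w_0-\sum_i|C_i|$. There are at most $n^{i_1}$ choices for these $i_1$ vertices, and $L^{O(c+h)}$ choices for the way in which the paths are attached. The $i_0$ terminals outside the forest each bring a factor $r$. By \eqref{eq:path} and \eqref{eq:lambda}, the expected number of completions divided by $\lambda$ is at most
$$L^{O(c+h)}\ \frac{r^{i_0}\,n^{1-c-i_0}\,e^{w_0-\sum_i|C_i|}}{r^h\,n^{1-h}\,e^{w_0}}=L^{O(c+h)}\prod_{i=1}^cn^{j_i-1}r^{-j_i}e^{-|C_i|}.$$
We now sum over the components. A block has $L^{O(h)}$ subtrees, since a subtree is determined by its at most $h$ leaves.
\begin{itemize}
\item If $j_i=0$, there are $m$ choices for the block of $S$ that contains $C_i$. The total factor is at most $L^{O(h)}k/n\leq L^{O(h)}/r$.
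\item If $j_i\geq1$, this block meets $U$, which leaves at most $h$ choices. By \eqref{eq:strict}, the total factor is at most $L^{O(h)}k^{j_i-1}/r$.
\end{itemize}
If $U$ meets $p$ blocks of $S$, then $\sum_i(j_i-1)^+\leq h-p$. The blocks under consideration thus contribute at most
$$k^{h-p}\sum_{c\geq1}\big(L^{O(h)}/r\big)^c\leq r^{-1/2}k^{h-p}$$
to $\lambda_S(U)/\lambda$. At most $k^ph^{2h}$ sets $U$ meet exactly $p$ blocks. The total contribution to $\sigma$ is therefore at most $h!\,e^hh^{2h+1}r^{-1/2}$, which is less than $e^{-\varepsilon h}$ for large $n$.
\end{proof}

\subsection{Covering almost all terminals}

\begin{lemma}\label{lem:cover}
Whp $\Pi$ contains more than $m-m/h$ vertex-disjoint blocks.
\end{lemma}

\begin{proof}
Let $N(\Pi)$ be the number of tilings in $\Pi$ and $\Lambda=\E N(\Pi)$. Let $P=k!/(h!^mm!)$ be the number of partitions of the terminals into sets of size $h$. Forbidding at most $mL^2$ ordinary vertices multiplies $\lambda$ by $1-O(kL^4/n)$. Choosing the blocks one by one, we get $\Lambda\geq P\lambda^me^{-o(m)}$.

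Fix a tiling $S$. Since $k(k-1)\cdots(k-i+1)\geq(k/e)^i$, the proportion of partitions that contain $q$ given disjoint sets of size $h$ is at most $\big(h!\,m\,(e/k)^h\big)^q$. The blocks of a tiling use distinct edges. So the expected number of tilings of $\Pi\cup S$ in which exactly $q$ blocks touch $S$ is at most $P\lambda^m(m\sigma)^q/q!$. Let $N_S$ count the tilings of $\Pi\cup S$ with $q\geq m/h$. By Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:ratio}
\frac{\E N_S}\Lambda\leq e^{o(m)}\sum_{q\geq\lceil m/h\rceil}\big(2e\,h\,e^{-\varepsilon h}\big)^q\leq2\exp\Big(o(m)-\frac\varepsilon2\max(m,h)\Big),
\end{equation}
which tends to $0$ uniformly in $S$.

Now draw $S$ at random, independently of $\Pi$, from the normalized intensity measure of the tilings. By the Mecke formula, $\Pi\cup S$ has the law of $\Pi$ biased by $N(\Pi)/\Lambda$. Hence $\P(N(\Pi\cup S)\leq\eta\Lambda)\leq\eta$ for every $\eta>0$. On the other hand, $N_S\leq\eta\Lambda$ whp by \eqref{eq:ratio} and Markov's inequality. As $\eta$ is arbitrary, whp $\Pi\cup S$ contains a tiling in which fewer than $m/h$ blocks touch $S$. Its other blocks lie in $\Pi$.
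\end{proof}

\subsection{Joining the blocks}\label{sec:join}

If $h=k$, then $m=1$, and Lemma~\ref{lem:cover} provides a block through all the terminals. In that case, whp,
\begin{equation}\label{eq:upper}
W_{n,k}\leq(k-1)L-(2k-4)\log L+(\kappa+3\varepsilon)k,
\end{equation}
because $W_{n,k}\leq w_0+\sum_v\tau_v$ and $\sum_v\tau_v=k(\log r+\gamma+o(1))$ in probability.

Suppose now that $k>(\log L)^4$, so that $(m+h)\log L=o(k)$. Whp we have $m'\leq m$ disjoint blocks which leave $u=k-m'h\leq m+h$ terminals uncovered, including those set aside. In probability, $\sum_v(\tau_v-\log r)=\gamma k+o(k)$ and $\sum_v(\tau_v-\log r)^2=O(k)$. By the Cauchy--Schwarz inequality, removing the $u=o(k)$ uncovered terminals changes the first sum by $o(k)$. The blocks thus give $m'$ connected subgraphs of $K_n$ of total length at most
\begin{equation}\label{eq:blocks}
m'(w_0+h\log r)+\gamma k+o(k).
\end{equation}

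Let $R$ consist of the first $\rho=\lceil k/L^2\rceil$ terminals. Join each of them to the previous ones by a shortest path. By \eqref{eq:dist} and Jensen's inequality, the mean cost is at most $\sum_{i<\rho}(\log(n/i)+O(1))=O(k/L)$. Moreover $\log(n/\rho)\leq L+2\log L$, so \eqref{eq:dist} also gives
$$\E\sum_{v\ \mathrm{terminal}}\big(d(v,R)-L-5\log L\big)^+=O(k/L).$$
Whp both quantities are $o(k)$. Then \emph{any} $i$ terminals can be joined to $R$ at a total cost $i(L+5\log L)+o(k)$, so no independence from the blocks is needed.

We apply this to one terminal of each block and to the uncovered terminals, omitting the block or single terminal that contains the first terminal. This makes $m'+u-1$ connections. Add their cost to \eqref{eq:blocks}. The coefficient of $L$ is $m'(h-1)+m'+u-1=k-1$, that of $\log L$ is $-2k+O(m+h)$, and the remaining terms add up to $(\kappa+2\varepsilon)k+o(k)$. So \eqref{eq:upper} holds whp in this case too, and Theorem~\ref{thm:main} is proved.

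\section{Comments and perspectives}

\paragraph{A positive density of terminals.}
Equation \eqref{eq:linear} confines the possible limits of $W_{n,\lfloor\alpha n\rfloor}/n$ to a window of width $o(\alpha)$. Both of our bounds use $L\to\infty$ to separate the constraint on the flux from the entropy. They give no formula for a fixed $\alpha$, and the existence of the limit remains open to our knowledge.

\paragraph{Shape of the optimal tree.}
We only used the total volume of tight trees. We expect that the skeleton of the optimal tree, with lengths divided by $L$, looks locally like a large tight tree sampled from the volume measure. In view of \cite{BC}, this would give a geometric form to the coincidence with Weil--Petersson volumes.

\paragraph{Algorithms.}
The proof of Lemma~\ref{lem:cover} is not constructive. A terminal lies in about $e^{(1+2\varepsilon)h}$ blocks, whereas a greedy packing heuristically needs $\eta^{-h}$ of them to cover all but a fraction $\eta$ of the terminals. We do not know whether the constant $\kappa$ can be attained in polynomial time.

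\end{document}
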